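\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propose}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notations}[thm]{Notations}
\numberwithin{equation}{section}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\m}{{\bf m}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof of the slope formula for $F$-thresholds of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a two dimensional standard graded domain of characteristic $p>0$, and
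$I$ a graded ideal of finite colength. Trivedi proved that the $F$-threshold
$c^I(\m)$ is the last point $\alpha$ of the support of the Hilbert-Kunz density
function, and that it is given by a strong Harder-Narasimhan slope of the syzygy
bundle of $I$. In particular it is rational.

We give a short proof. Just to the left of $\alpha$ only the generators of degree
less than $\alpha$ contribute, and Riemann-Roch writes the density function there
as a sum of two nonnegative terms. Both must vanish at $\alpha$, which yields the
slope formula. The same argument gives Trivedi's results on reduction mod $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a two dimensional standard graded domain over a perfect field $k$ of
characteristic $p>0$, with graded maximal ideal $\m$ and multiplicity $d$. Let
$I\subseteq\m$ be a graded ideal of finite colength, and let $q=p^n$. The
{\em HK (Hilbert-Kunz) density function} of [T3] and its {\em maximum support} are
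$$f_{R,I}(x)=\lim_{q\to\infty}\frac1q\dim_k(R/I^{[q]})_{\lfloor xq\rfloor},
\qquad \alpha(R,I)=\sup\{x\mid f_{R,I}(x)>0\},$$
and the {\em $F$-threshold} of $\m$ with respect to $I$ ([MTW], [HMTW]) is
$$c^I(\m)=\lim_{q\to\infty}\frac1q\min\{m\mid \m^m\subseteq I^{[q]}\}.$$

Let $X$ be the normalization of $\Proj R$. Nonzero homogeneous generators
$h_1,\ldots,h_N$ of $I$, of degrees $d_1,\ldots,d_N$, define the syzygy bundle
$V_0$ through
$$0\longto V_0\longto M_0=\oplus_j\sO_X(1-d_j)\longto\sO_X(1)\longto0.$$
For a bundle $E$ on $X$ we write $a_{min}(E)$ for its least strong HN
(Harder-Narasimhan) slope and $f_E$ for its density function (see
Notations~\ref{n2}).

For normal $R$, Brenner [B1] bounded $c^I(\m)$ above by $1-a_{min}(V_0)/d$. Li
(Theorem~2.6 of [Li]) showed that the bound is attained if it exceeds every $d_j$.
Trivedi and Watanabe [TrW1] showed that $\alpha(R,I)=c^I(\m)=1-a_{min}(V_0)/d$ if
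all the $d_j$ are equal. With unequal degrees this formula can fail, because the
two terms of $f_{R,I}=f_{V_0}-f_{M_0}$ can cancel. The general case was settled by
Trivedi, using a subbundle of $V_0$ called the {\em strong $\mu$-reduction bundle}
(Definition~\ref{red}). The following two statements contain Theorems~A and~C of
[T4].

\begin{thmA}
Let $\alpha=\alpha(R,I)$. The $h_j$ of degree less than $\alpha$ have no common
zero on $X$, and so give an exact sequence
$$0\longto V_t\longto M_t=\oplus_{d_j<\alpha}\sO_X(1-d_j)\longto\sO_X(1)\longto0.$$
Moreover
\begin{enumerate}
\item $\alpha(R,I)=1-a_{min}(V_t)/d$,
\item $f_{R,I}=f_{V_0}-f_{M_0}=f_{V_t}-f_{M_t}$ on $(0,\infty)$, and
\item $V_t$ is the strong $\mu$-reduction bundle of $V_0$, and $a_{min}(V_t)$ is a
strong HN slope of $V_0$.
\end{enumerate}
\end{thmA}

\begin{thmB}
We have $c^I(\m)=\alpha(R,I)$, so $c^I(\m)$ is rational. Also
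$c^{IR'}(\m R')=c^I(\m)$ for every finite graded extension $R\subseteq R'$, for
instance the normalization.
\end{thmB}

The proof in [T4] starts from the bundles. It constructs $V_t$ by an induction
along the HN filtration of $M_0$ and compares the HN filtrations of $V_t$ and
$V_0$ in two cases. It then matches the strong HN data of $V_0$, $M_0$, $V_t$ and
$M_t$ to see which terms cancel. That $V_t$ involves exactly the generators of
degree less than $\alpha$ comes out afterwards (Remark~4.5 of [T4]).

Here we start from $\alpha$ and take this last property as the definition of
$V_t$. At first the chosen generators might have a divisor $D_t$ of common zeros,
so we allow for it in the Riemann-Roch count. This gives
$$f_{R,I}(x)=\deg D_t+f_{V_t}(x)\quad\mbox{for $x\leq\alpha$ close to $\alpha$}.$$
Nothing cancels in this formula. Putting $x=\alpha$ shows that $D_t=0$, and then
the supports of $f_{V_t}$ and $f_{R,I}$ end at the same point. No induction and no
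comparison of filtrations is needed. For Theorem~B, a single element of the
conductor replaces both the descent of bundles to the singular curve and the
vanishing result of [TrW1] used in [T4].

Apart from textbook facts on curves, these proofs use only Langer's theorem that
strong HN filtrations exist. The argument passes to the limit $p\to\infty$, and so
also gives Theorems~B, D and~E of [T4], in the following form.

\begin{thmC}
Let $(R,I)$ be as above, but over an algebraically closed field of characteristic
$0$. Let $(R_s,I_s)$ be its reductions mod $p_s$ (Notations~\ref{n4}) and
$c_s=c^{I_s}(\m_s)$. Put $\kappa=4(N-2)\max\{g-1,0\}$, where $g$ is the genus of
$X$.
\begin{enumerate}
\item The function $f^\infty_{R,I}=\lim_{p_s\to\infty}f_{R_s,I_s}$ exists and is
continuous. Its maximum support is $\alpha^\infty=1-\mu_{min}(V_t)/d$, where $V_t$
is the $\mu$-reduction bundle of $V_0$, and $\mu_{min}(V_t)$ is an HN slope of
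$V_0$.
\item For $p_s\gg0$ we have $0\leq c_s-\alpha^\infty\leq\kappa/p_s$, and the strong
$\mu$-reduction bundle of $V_0^s$ is $V_t^s$ or $V_{t-1}^s$.
\item For $p_s\gg0$, if $c_s\neq\alpha^\infty$ then $p_s$ divides the reduced
denominator of $c_s$.
\item If $V_0$ is semistable then $\alpha^\infty=(d_1+\cdots+d_N)/(N-1)$. In this
case, for $p_s\gg0$, $c_s=\alpha^\infty$ if and only if $V_0^s$ is strongly
semistable.
\end{enumerate}
\end{thmC}

Several ingredients are known. Lemma~\ref{bundle} is the cohomology count of
Brenner [B2] and Trivedi [T1], and we include its proof. Syzygy sequences of ideals
not of finite colength were used for generalized HK functions by Brenner and
Caminata [BC]. The remark that a generator does not affect the density function
below its degree also appears in Theorem~3.3 of [TrW2]. The first step of the proof
of Theorem~B is the argument of [B1], and the estimates (\ref{limit}) are due to
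Trivedi [T2].

In Section~2 we compute the density function of a graded ideal of any colength. In
Section~3 we prove Theorems~A and~B, and in Section~4 we prove Theorem~C.

\section{HK density functions and common zeros}

\begin{notations}\label{n2}
Dimensions and degrees are taken over $k$, and $y_+=\max\{y,0\}$.

(1) Let $S$ be the normalization of $R$. Then $X=\Proj S$,
$S_m=H^0(X,\sO_X(m))$ for all $m\in\Z$, and $\deg\sO_X(1)=d$. We fix a nonzero
homogeneous $u\in\m$ with $uS\subseteq R$.

(2) Let $E$ be a vector bundle on $X$ and $F$ the absolute Frobenius map. By
Theorem~2.7 of [L], for $n\gg0$ the HN quotients of $F^{n*}E$ remain semistable
under all Frobenius pullbacks. (This applies over the perfect field $S_0$, as HN
filtrations commute with extension of the ground field.) So their ranks $r_i$ and
slopes $qa_i$ define numbers $r_i$, $a_i$ independent of $n\gg0$. The rational
numbers $a_i$ are the {\em strong HN slopes} of $E$. We put
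$$\nu_i=1-a_i/d,\qquad \nu(E)=\max_i\nu_i=1-a_{min}(E)/d,\qquad\nu(0)=-\infty,$$
$$E_{q,m}=(F^{n*}E)(m-q),\qquad
f_E(x)=\lim_{q\to\infty}\frac1q\,h^1(E_{q,\lfloor xq\rfloor}).$$
\end{notations}

\subsection{The density function of a bundle}

\begin{lemma}\label{bundle}
Let $E$ be a vector bundle on $X$ and $x$ a real number.
\begin{enumerate}
\item $f_E(x)=d\sum_ir_i(\nu_i-x)_+$. Thus $f_E$ is continuous, convex and
nonnegative, its corners are the $\nu_i$, and $f_E(x)>0$ exactly when $x<\nu(E)$.
\item If $x>\nu(E)$ and $m=xq+O(1)$, then $H^1(E_{q,m})=0$ for $q\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=xq+O(1)$ and $q\gg0$. The HN quotients of $E_{q,m}$ have ranks $r_i$ and
slopes $qd(x-\nu_i)+O(1)$. Let $E'$ be the step of the HN filtration formed by the
quotients with $\nu_i<x$, and let $E''=E_{q,m}/E'$.

The HN slopes of $E'$ exceed $\deg\omega_X$, so $H^1(E')=0$ by Serre duality. This
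proves (2), and shows that $h^1(E_{q,m})=h^1(E'')$.

The HN slopes of $E''$ are bounded above independently of $q$. Hence
$H^0(E''(-H))=0$ for a fixed effective divisor $H$, and
$h^0(E'')\leq\rank E\cdot\deg H$. By Riemann-Roch,
$$h^1(E'')=-\deg E''+O(1)=qd\sum_ir_i(\nu_i-x)_++O(1),$$
which proves (1).
\end{proof}

\subsection{The density function of a graded ideal}

Let $J\subset R$ be generated by a nonempty finite family of nonzero forms $h_j$ of
degrees $d_j\geq1$. We do not assume that $J$ has finite colength, and we define
$f_{R,J}$ by the same limit as before. Let $D\geq0$ be the divisor of common zeros
of the $h_j$ on $X$. We have an exact sequence of vector bundles
$$0\longto V\longto M=\oplus_j\sO_X(1-d_j)\longto\sO_X(1)\otimes\sO_X(-D)\longto0.$$
Pulling back by $F^n$ and twisting, we get the exact sequence
\begin{equation}\label{seq}
0\longto V_{q,m}\longto M_{q,m}=\oplus_j\sO_X(m-qd_j)
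\xrightarrow{\,(h_j^q)\,}\sO_X(m)\longto\sO_{qD}\longto0.
\end{equation}
Note that $f_M(x)=d\sum_j(d_j-x)_+$ and $\nu(M)=\max_jd_j$.

\begin{propose}\label{count}
For $x>0$ the limit $f_{R,J}(x)$ exists, and
$$f_{R,J}(x)=\deg D+f_V(x)-f_M(x).$$
In particular $f_{R,J}$ is continuous on $(0,\infty)$.
\end{propose}

\begin{proof}
The module $S/R$ is a quotient of the one dimensional module $S/uS$, so its Hilbert
function is bounded. Hence, up to an error bounded independently of $q$ and $m$,
$\dim(R/J^{[q]})_m$ is the dimension of the cokernel of
$(h_j^q):\oplus_jS_{m-qd_j}\to S_m$. By (\ref{seq}) and the additivity of the Euler
characteristic, this dimension is
\begin{multline*}
h^0(\sO_X(m))-h^0(M_{q,m})+h^0(V_{q,m})\\
=q\deg D+h^1(\sO_X(m))-h^1(M_{q,m})+h^1(V_{q,m}).
\end{multline*}
Take $m=\lfloor xq\rfloor$, so that $h^1(\sO_X(m))=0$ for $q\gg0$. Now divide by $q$
and let $q\to\infty$.
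\end{proof}

\section{The slope formula for $\alpha(R,I)$ and $c^I(\m)$}

\begin{notations}\label{n3}
Let $I=(h_1,\ldots,h_N)$ have finite colength, and let $\delta_0>\cdots>\delta_l$
be the distinct degrees of the $h_j$. Let $I_i$ be generated by the $h_j$ with
$d_j\leq\delta_i$, and let $V_i$, $M_i$, $D_i$ be attached to these generators as
in subsection~2.2. Thus $I_0=I$, $D_0=0$ and $\nu(M_i)=\delta_i$. The $M_i$ form the
HN filtration of $M_0$, and $V_i=V_0\cap M_i$.

The ideals $I_i$ decrease with $i$, the element $h_j^q$ contributes nothing in
degrees below $qd_j$, and $\dim R_m=dm+O(1)$. Therefore
\begin{equation}\label{easy}
\begin{gathered}
0\leq f_{R,I}\leq f_{R,I_1}\leq\cdots\leq f_{R,I_l},\\
f_{R,I_i}=f_{R,I}\ \mbox{ on }(0,\delta_{i-1}),\qquad
f_{R,I}(x)=dx\ \mbox{ on }(0,\delta_l),
\end{gathered}
\end{equation}
where $\delta_{-1}=\infty$.
\end{notations}

\begin{defn}[Section~3 of {[T4]}]\label{red}
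A nonzero $V_t$ is the {\em strong $\mu$-reduction bundle} of $V_0$ if
$a_{min}(V_t)<a_{min}(M_t)$ and $a_{min}(V_i)=a_{min}(M_i)$ for all $i<t$.
Equivalently, $\nu(V_t)>\delta_t$ and $\nu(V_i)=\delta_i$ for all $i<t$. At most one
index $t$ has this property. Using the least HN slope $\mu_{min}$ in place of
$a_{min}$ defines the {\em $\mu$-reduction bundle}.
\end{defn}

\subsection{The maximum support}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{count}, $f_{R,I}=f_{V_0}-f_{M_0}$ on $(0,\infty)$. This function
is continuous and vanishes for large $x$, and $f_{R,I}(\delta_l)>0$ by
(\ref{easy}). So $\delta_l<\alpha<\infty$, and $f_{R,I}=0$ on $[\alpha,\infty)$.
Define $t$ by
$$\delta_t<\alpha\leq\delta_{t-1}.$$

(1) By (\ref{easy}) and continuity, $f_{R,I}=f_{R,I_t}$ on $(0,\alpha]$. Since
$f_{M_t}$ vanishes on $[\delta_t,\infty)$, Proposition~\ref{count} gives
\begin{equation}\label{key}
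f_{R,I}(x)=\deg D_t+f_{V_t}(x)\quad\mbox{for }\delta_t\leq x\leq\alpha.
\end{equation}
At $x=\alpha$ the left side is zero and both terms on the right are nonnegative.
Hence $D_t=0$ and $\nu(V_t)\leq\alpha$. By the definition of $\alpha$, the left side
is positive at points arbitrarily close to $\alpha$. Hence $\nu(V_t)=\alpha$.

(2) Now $f_{R,I_t}=f_{V_t}-f_{M_t}$ vanishes on $[\alpha,\infty)$, so it equals
$f_{R,I}$ on all of $(0,\infty)$. For $0\leq i\leq t$ we then have
$f_{R,I_i}=f_{R,I}$ by (\ref{easy}), and $D_i\leq D_t=0$. So
Proposition~\ref{count} reads
\begin{equation}\label{sum}
f_{V_i}=f_{R,I}+f_{M_i}\quad\mbox{on }(0,\infty),\mbox{ for }0\leq i\leq t.
\end{equation}

(3) The summands in (\ref{sum}) are nonnegative, so comparing supports gives
\begin{equation}\label{max}
\nu(V_i)=\max\{\alpha,\delta_i\}\quad\mbox{for }0\leq i\leq t.
\end{equation}
This equals $\delta_i$ for $i<t$ and exceeds $\delta_t$ for $i=t$. Thus $V_t$ is the
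strong $\mu$-reduction bundle. Finally, $f_{V_0}=f_{V_t}+f_{M_0}$ on
$(\delta_t,\infty)$ by (\ref{sum}). Both summands are convex and the first has a
corner at $\alpha$, so $f_{V_0}$ has a corner at $\alpha$. By Lemma~\ref{bundle},
$d(1-\alpha)=a_{min}(V_t)$ is a strong HN slope of $V_0$.
\end{proof}

\subsection{The $F$-threshold}

\begin{proof}[Proof of Theorem B]
Let $\rho(q)$ be the least $m$ with $\m^m\subseteq I^{[q]}$, and $\rho'(q)$ the least
$m$ with $\m^m\subseteq I^{[q]}R'$. As $\rho'(q)\leq\rho(q)$, it suffices to prove
$$\limsup_q\rho(q)/q\leq\alpha\leq\liminf_q\rho'(q)/q.$$

For the first inequality fix $x>\alpha$, and let $m=\lfloor xq\rfloor$ with
$q\gg0$. Put $b=\deg u$ and $J=I_t$. Since $\nu(V_t)=\alpha$,
Lemma~\ref{bundle}~(2) gives $H^1((V_t)_{q,m-b})=0$. As $D_t=0$, the sequence
(\ref{seq}) shows that $S_{m-b}\subseteq J^{[q]}S$. Multiplying by $u$, we get
$$uR_{m-b}\subseteq J^{[q]}.$$

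Next let $T=R/uR$. The scheme $Z=\Proj T$ is finite, and $T_e=H^0(Z,\sO_Z(e))$ for
$e\gg0$. The generators of $J$ have no common zero on $X$, hence none on $Z$. So
$$(h_j^q):\oplus_{d_j<\alpha}\sO_Z(m-qd_j)\longto\sO_Z(m)$$
is surjective. It is surjective on global sections too, since $Z$ is affine. All
the twists here tend to infinity with $q$, so $T_m\subseteq J^{[q]}T$. Therefore
$$R_m\subseteq J^{[q]}+uR_{m-b}\subseteq J^{[q]}\subseteq I^{[q]},$$
that is, $\rho(q)\leq xq$.

For the second inequality, note that $1$ is not a torsion element of the finite
graded $R$-module $R'$. So there is a homogeneous $R$-linear map $\phi:R'\to R$ with
$v=\phi(1)\neq0$. Applying $\phi$ gives $v\,\m^{\rho'(q)}\subseteq I^{[q]}$. Hence
$$\dim(R/I^{[q]})_m\leq\dim(R/vR)_m\quad\mbox{for }m\geq\rho'(q)+\deg v,$$
and the right side is bounded. If $f_{R,I}(x)>0$, it follows that
$\lfloor xq\rfloor<\rho'(q)+\deg v$ for all $q\gg0$. Thus
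$x\leq\liminf_q\rho'(q)/q$, and we take the supremum over such $x$.
\end{proof}

\begin{rmk}
Rationality follows for every two dimensional standard graded ring $R$ over $k$.
Indeed, tensoring a graded prime filtration of $R$ with $R/I^{[q]}$ shows that
$c^I(\m)$ is the largest of the thresholds of the rings $R/P$, for $P$ a minimal
prime. If $\dim R/P=2$, Theorem~B applies. If $\dim R/P=1$, the Hilbert function of
$R/P$ is eventually a positive constant, so the threshold is the least degree of a
generator $h_j\notin P$.
\end{rmk}

\section{Reduction mod $p$}

\begin{notations}\label{n4}
Now let $k$ be algebraically closed of characteristic $0$, and define $I_i$, $V_i$,
$M_i$, $D_i$ as in Notations~\ref{n3}. Define $\nu^\infty(E)$ and $f_E^\infty$ by the
formulas of Notations~\ref{n2} and Lemma~\ref{bundle}~(1), using the HN slopes and
ranks of $E$ in place of the strong ones.

Spread these data out over a finitely generated $\Z$-algebra $A\subset k$. For a
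closed point $s\in\Spec A$ of residue characteristic $p_s$, an index $s$ denotes the
geometric fibre. After inverting an element of $A$, we may assume the following for
all $s$.
\begin{enumerate}
\item $R_s$ is a two dimensional domain of multiplicity $d$, and $X_s$ is the
normalization of $\Proj R_s$ and has genus $g$.
\item The bundles and the divisor attached to $(I_i)_s$ are the reductions of $V_i$,
$M_i$, $D_i$, and have the same degrees.
\item The HN filtration of $V_i$ reduces to that of $V_i^s$. This uses the openness
of semistability [Ma].
\end{enumerate}
\end{notations}

We recall Shepherd-Barron's inequality [SB]. If $G$ is a semistable bundle of rank
$r$ on $X_s$, then
$$\mu_{max}(F^*G)-\mu_{min}(F^*G)\leq(r-1)(2g-2)_+.$$
(For $g\leq1$ this says that $F^*G$ is semistable; see [MR].) Apply it to the HN
quotients of $G,F^*G,F^{2*}G,\ldots$ and sum the resulting geometric series. One
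finds that the strong HN slopes of $G$ lie within $(r-1)(2g-2)_+/(p_s-1)$ of
$\mu(G)$.

For $p_s\gg0$ the intervals so obtained from distinct HN quotients of $V_i^s$ are
disjoint. The HN filtration of $F^{n*}V_i^s$ then refines the pullback of that of
$V_i^s$. Since $\rank V_i\leq N-1$, we obtain, as in [T2],
\begin{equation}\label{limit}
\lim_{p_s\to\infty}f_{V_i^s}=f_{V_i}^\infty,\qquad
\nu^\infty(V_i)\leq\nu(V_i^s)\leq\nu^\infty(V_i)+\frac{\kappa}{p_s}
\quad\mbox{for }p_s\gg0.
\end{equation}

\begin{proof}[Proof of Theorem C]
(1) By Proposition~\ref{count} and (\ref{limit}), on $(0,\infty)$ the functions
$f_{R_s,(I_i)_s}$ converge to
$$f^\infty_{R,I_i}=\deg D_i+f^\infty_{V_i}-f^\infty_{M_i},$$
and the limits satisfy (\ref{easy}). In particular $f^\infty_{R,I}$ is continuous,
also at $0$, where it vanishes. The proof of Theorem~A used only the formula of
Proposition~\ref{count}, the relations (\ref{easy}) and the formula of
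Lemma~\ref{bundle}~(1). So it applies unchanged to the limit functions. It gives
(1), with $t$ defined by $\delta_t<\alpha^\infty\leq\delta_{t-1}$. It also gives
$D_t=0$ and $\nu^\infty(V_0)=\max\{\alpha^\infty,\delta_0\}$.

(2) For $x\geq\delta_t$, Proposition~\ref{count} and (\ref{easy}) give
$f_{R_s,I_s}(x)\leq f_{V_t^s}(x)$, with equality if $x<\alpha^\infty$. Also
$\nu(V_t^s)\geq\nu^\infty(V_t)=\alpha^\infty$. So $f_{R_s,I_s}$ is positive on
$[\delta_t,\alpha^\infty)$ and vanishes on $[\nu(V_t^s),\infty)$. By Theorem~B and
(\ref{limit}),
$$\alpha^\infty\leq c_s\leq\nu(V_t^s)\leq\alpha^\infty+\kappa/p_s.$$
If $p_s>\kappa$, at most one of the integers $\delta_i$ lies in
$[\alpha^\infty,c_s)$. So the index which Theorem~A attaches to $(R_s,I_s)$ is $t$ or
$t-1$.

(3) Let $K=d\,(N-1)!$. The slope formulas show that $K\alpha^\infty\in\Z$ and that
$Kp_s^nc_s\in\Z$ for some $n$. If $p_s$ does not divide the denominator of $c_s$,
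then $K(c_s-\alpha^\infty)$ is an integer. By (2), this integer is zero for
$p_s\gg0$.

(4) The only HN slope of $V_0$ is $\mu(V_0)$, so (1) gives
$$\alpha^\infty=\nu^\infty(V_0)=1-\mu(V_0)/d=(d_1+\cdots+d_N)/(N-1).$$
Hence $\delta_0\leq\alpha^\infty\leq c_s$, and (\ref{max}) gives $c_s=\nu(V_0^s)$.
Thus $c_s=\alpha^\infty$ if and only if $a_{min}(V_0^s)=\mu(V_0^s)$, that is, if and
only if $V_0^s$ is strongly semistable.
\end{proof}

\end{document}
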